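\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}

\numberwithin{equation}{section}

\begin{document}

\title[Multiples of the minimal class]{A theta-group approach to multiples of the minimal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_g$ be the least positive integer such that $N_g$ times the minimal curve class is algebraic on every principally polarized complex abelian variety of dimension $g$. Complete intersections show that $N_g$ divides $(g-1)!$. To every orthogonal decomposition of a theta group we attach an algebraic cycle and compute its class. It follows that $N_g<(g-1)!$ for all $g\geq 3$, that $N_g\leq 81^{g-1}((g-1)!)^{2/3}$, and that $N_7$ divides $120$.
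\end{abstract}

\subjclass[2020]{Primary: 14C25; Secondary: 14K12, 14H40}

\maketitle

\section{Introduction}

The {\it minimal class} of codimension $k$ on a principally polarized complex abelian variety $(A,\theta)$ of dimension $g$ is the primitive integral Hodge class
$$
\theta_k=\frac{\theta^k}{k!}\in H^{2k}(A,\Z).
$$
We write $m_k(g)$ for the least positive integer $m$ such that $m\theta_k$ is the class of an algebraic cycle with integer coefficients on every such $A$. By specialization it makes no difference to ask this for very general $A$ only. The number $N_g=m_{g-1}(g)$ is of particular interest. A Prym-Tyurin variety of exponent $e$ carries a curve of class $e\theta_{g-1}$ (see \cite{bl}, Chapter 12), so $N_g$ divides the exponent of any family of Prym-Tyurin varieties which dominates the moduli space.

Since $\theta^k$ is algebraic, $m_k(g)$ divides $k!$. Jacobians, Prym varieties and the Prym-Tyurin varieties of type $E_6$ studied in \cite{adfio} give better bounds in small dimension. Engel, de Gaay Fortman and Schreieder showed in \cite{egs1} and \cite{egs2} that these are optimal:
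\begin{equation}\label{eq:known}
N_3=1,\qquad N_4=N_5=2,\qquad N_6=6.
\end{equation}
In \cite{egs2} they ask for the value of $N_g$, and of $N_7$ in particular. Engel and Schreieder proved in \cite{es} that every prime $p\leq g/2$ divides $N_g$, so that $N_g$ grows at least exponentially. For $g\geq 7$ the only upper bound in these papers is $(g-1)!$, and it was left open whether complete intersections generate all algebraic curve classes once $g$ is large.\\

In this paper we show that they never do, and that the complete intersection bound is too large by a positive power of itself. We make no use of Jacobians. We pass to an isogeny $B\to A$ on which $\theta$ becomes $n$ times the class of a line bundle $L$, and split the theta group of $L$ into $r$ commuting pieces. These act on projective spaces of dimensions $\delta_1-1,\dots,\delta_r-1$. Dividing the product of $B$ with these spaces by the resulting finite group, we obtain a smooth variety over $A$ together with a line bundle. We call the images in $A$ of its self-intersections the {\it Segre cycles}. Their classes are (see Theorem \ref{thm:class})
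$$
n^{g-k}\,\frac{(k-r+\delta_1+\dots+\delta_r)!}{\delta_1!\cdots\delta_r!}\;\theta_k .
$$
The coefficients are very large, but for a suitable splitting they are much less divisible by a given prime than $k!$ is. Combining different splittings gives our main result (see Theorem \ref{thm:main}), which for curves reads
$$
N_g\leq 81^{g-1}\,\bigl((g-1)!\bigr)^{2/3}.
$$
For cycles of fixed dimension $c$ there is a similar bound with exponent $\frac{2c}{2c+1}$. The same estimate bounds the exponent of the group of integral Hodge curve classes modulo algebraic ones on an arbitrary abelian variety of dimension $g$ (see Corollary \ref{cor:all}).\\

The construction also gives information in small dimension. We find that $N_7$ divides $120$, and that $N_g$ is a proper divisor of $(g-1)!$ for every $g\geq 3$. Together with \cite{es} it determines the exact power of $p$ in $N_g$ for all primes $p$ with $(g+2)/3\leq p\leq g/2$.

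We do not determine $N_g$ itself for any $g\geq 7$, and a gap remains between our bound and the exponential lower bound. Moreover, the small multiples arise from cycles with coefficients of both signs. So we do not answer the question, also raised in \cite{egs2}, whether for large $g$ there is an {\it effective} curve of class less than $\theta^{g-1}$.\\

Section \ref{sec:bundle} constructs the variety over $A$ and its line bundle. In Section \ref{sec:cycle} we define the Segre cycles and find their classes. Section \ref{sec:bounds} derives the bounds for $m_k(g)$, and the examples are worked out in Section \ref{sec:ex}.

\section{The Segre bundle}\label{sec:bundle}

Let $A=V/\Lambda$ be a complex abelian variety of dimension $g$ with a principal polarization $\theta$, and let $E$ be the corresponding alternating form on $\Lambda$. Fix a symplectic basis $\lambda_1,\dots,\lambda_g,\mu_1,\dots,\mu_g$ of $\Lambda$, so that $E(\lambda_i,\mu_i)=1$.

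By a {\it splitting of level} $n\geq 1$ we mean a choice of
\begin{enumerate}
\item positive divisors $d_1,\dots,d_g$ of $n$, and
\item a partition $\{1,\dots,g\}=I_1\sqcup\dots\sqcup I_r$ into non-empty sets.
\end{enumerate}
We fix a splitting and put
$$
\delta_j=\prod_{i\in I_j}d_i,\qquad \delta=\delta_1\cdots\delta_r,\qquad D=\sum_{j=1}^r(\delta_j-1).
$$
Consider the lattices
$$
\Lambda_0=\langle n\lambda_i,\ d_i\mu_i\rangle_{1\leq i\leq g}\ \subset\
\Lambda_1=\Bigl\langle \frac{n}{d_i}\lambda_i,\ \mu_i\Bigr\rangle_{1\leq i\leq g}\ \subset\ \Lambda .
$$
The natural map $\pi$ from $B=V/\Lambda_0$ to $A$ is an isogeny of degree $n^g\delta$. The form $E/n$ is integral on $\Lambda_0$. By the Appell-Humbert theorem there is therefore a line bundle $L$ on $B$ with
\begin{equation}\label{eq:L}
n\,c_1(L)=\pi^*\theta\quad\text{in } H^2(B,\Z).
\end{equation}
The dual lattice of $\Lambda_0$ with respect to $E/n$ is $\Lambda_1$. Hence the group of translations of $B$ which preserve the isomorphism class of $L$ is
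$$
K=\Lambda_1/\Lambda_0\simeq\bigoplus_{i=1}^g(\Z/d_i)^2 .
$$
It has order $\delta^2$ and is contained in the kernel of $\pi$.

The theta group $\cG$ of $L$ consists of the linear automorphisms of the total space of $L$ which cover a translation of $B$. It is a central extension
$$
1\to\C^*\to\cG\to K\to 0,
$$
in which $\C^*$ acts on the fibres of $L$ by scalar multiplication. The commutator of two elements lying over the classes of $u,v\in\Lambda_1$ is $\exp(-2\pi\sqrt{-1}\,E(u,v)/n)$ (see \cite{bl}, Sections 6.1 and 6.3).

Let $K_j\subset K$ be generated by the classes of $\frac{n}{d_i}\lambda_i$ and $\mu_i$ for $i\in I_j$, and let $\cG_j$ be its preimage in $\cG$. Then $K=K_1\oplus\dots\oplus K_r$ and $|K_j|=\delta_j^2$.

\begin{lem}\label{lem:rep}
{\em (1)} For $j\neq j'$ the groups $\cG_j$ and $\cG_{j'}$ commute elementwise.\\
{\em (2)} The group $\cG_j$ has a representation $W_j$ of dimension $\delta_j$ on which $z\in\C^*$ acts as multiplication by $z$.
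\end{lem}

\begin{proof}
The generators of $K_j$ are orthogonal to those of $K_{j'}$ with respect to $E$, which gives (1). For the same reason the preimage of the subgroup generated by the $\mu_i$, $i\in I_j$, is an abelian subgroup of $\cG_j$. Its index is $\delta_j$. As $\C^*$ is divisible, the identity character of $\C^*$ extends to this subgroup. The representation of $\cG_j$ induced by such an extension satisfies (2).
\end{proof}

Let $\PP(W_j)$ be the space of lines in $W_j$ and put
$$
P=\PP(W_1)\times\dots\times\PP(W_r),
$$
a variety of dimension $D$. Since $\C^*$ acts trivially on $\PP(W_j)$, the group $K_j$ acts on it, and so $K$ acts on $P$. The diagonal action of $K$ on $B\times P$ is free, because $K$ acts on $B$ by translations. The quotient
$$
Y=(B\times P)/K
$$
is thus a smooth projective variety of dimension $g+D$. We call it the {\it Segre bundle} of the splitting. As $K\subset\ker\pi$, there is a commutative diagram
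\begin{equation}\label{eq:diagram}
\begin{CD}
B\times P @>{q}>> Y\\
@V{\pr}VV @VV{f}V\\
B @>{\pi}>> A
\end{CD}
\end{equation}
in which $q$ is an \'etale Galois covering with group $K$.

\begin{prop}\label{prop:descent}
There is a line bundle $M$ on $Y$ with
$$
q^*M\simeq L\boxtimes\cO_P(1,\dots,1).
$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:rep} (1), multiplication is a homomorphism from $\widetilde{\cG}=\cG_1\times\dots\times\cG_r$ to $\cG$. In this way $\widetilde{\cG}$ acts on $L$. It also acts on the tautological subbundle $\cO(-1)$ of each $\PP(W_j)$ through its $j$-th factor, and hence on $\cO_P(1,\dots,1)$. The resulting action on $L\boxtimes\cO_P(1,\dots,1)$ covers the diagonal action of $K=\widetilde{\cG}/(\C^*)^r$ on $B\times P$.

An element $(z_1,\dots,z_r)\in(\C^*)^r$ acts on $L$ by $z_1\cdots z_r$ and on $\cO_P(1,\dots,1)$ by $(z_1\cdots z_r)^{-1}$. So it acts trivially on the product, which is therefore a $K$-linearized line bundle. Since $K$ acts freely, this bundle descends to $Y$.
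\end{proof}

\begin{rem}\label{rem:credit}
Over $B/K$ the variety $Y$ is a fibre product of $r$ Severi-Brauer schemes whose Brauer classes add up to zero, and $M$ gives its relative Segre embedding. For $r=1$ it is the projectivization of a semi-homogeneous vector bundle in the sense of Mukai \cite{muk}. The idea that the Segre embedding of a decomposable algebra provides additional cycles occurs in Karpenko's work \cite{kar} on Severi-Brauer varieties.
\end{rem}

\section{The Segre cycles}\label{sec:cycle}

We keep the notation of Section \ref{sec:bundle}. For $1\leq k\leq g-1$ the {\it Segre cycle} of codimension $k$ associated to the splitting is
$$
Z_k=f_*\bigl(c_1(M)^{k+D}\cap[Y]\bigr)\in CH_{g-k}(A).
$$
Here $c_1(M)$ is taken in the Chow ring with integer coefficients. It is essential that $M$ is a line bundle on $Y$ itself: this is what allows us to divide by the order of $K$ below.

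\begin{theorem}\label{thm:class}
The cohomology class of the Segre cycle is
$$
[Z_k]=n^{g-k}\,\frac{(k+D)!}{\delta_1!\cdots\delta_r!}\;\theta_k .
$$
In particular $m_k(g)$ divides this coefficient.
\end{theorem}

\begin{proof}
The cohomology of $A$ has no torsion, so we may compute with rational coefficients. Put $l=c_1(L)$ and let $h_j$ be the hyperplane class of $\PP(W_j)$. The covering $q$ has degree $\delta^2$. Hence Proposition \ref{prop:descent} and diagram \eqref{eq:diagram} give
$$
\delta^2\,[Z_k]=f_*q_*q^*\bigl(c_1(M)^{k+D}\bigr)=\pi_*\pr_*\bigl((l+h_1+\dots+h_r)^{k+D}\bigr).
$$
The only monomial of the expansion which survives $\pr_*$ is $l^k\prod_j h_j^{\delta_j-1}$. Therefore
$$
\delta^2\,[Z_k]=\frac{(k+D)!}{k!\,\prod_j(\delta_j-1)!}\;\pi_*(l^k).
$$
By \eqref{eq:L} we have $\pi_*(l^k)=n^{-k}(\deg\pi)\,\theta^k=n^{g-k}\delta\,\theta^k$. Dividing by $\delta^2$ and using $\delta\prod_j(\delta_j-1)!=\prod_j\delta_j!$, we obtain the formula.

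The integers $m$ such that $m\theta_k$ is algebraic on every principally polarized abelian variety of dimension $g$ form an ideal, generated by $m_k(g)$. The coefficient does not depend on $(A,\theta)$, so it lies in this ideal.
\end{proof}

For a prime $p$ let $v_p$ be the $p$-adic valuation and $s_p(N)$ the sum of the digits of $N$ in base $p$. Legendre's formula says that
\begin{equation}\label{eq:legendre}
v_p(N!)=\frac{N-s_p(N)}{p-1}.
\end{equation}

\begin{cor}\label{cor:digits}
Let $t,a_1,\dots,a_r$ be positive integers with $\sum_j\lceil a_j/t\rceil\leq g$, and put $T=k-r+\sum_j p^{a_j}$. Then
$$
v_p(m_k(g))\leq t(g-k)+\frac{k-s_p(T)}{p-1}.
$$
\end{cor}

\begin{proof}
Choose a partition with $|I_j|\geq\lceil a_j/t\rceil$, and write $a_j=\sum_{i\in I_j}e_i$ with $0\leq e_i\leq t$. The numbers $d_i=p^{e_i}$ define a splitting of level $p^t$ with $\delta_j=p^{a_j}$ and $k+D=T$. By \eqref{eq:legendre}, the coefficient in Theorem \ref{thm:class} has valuation
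$$
t(g-k)+\frac{T-s_p(T)-\sum_j(p^{a_j}-1)}{p-1}=t(g-k)+\frac{k-s_p(T)}{p-1}.
$$
\end{proof}

The bound is good when the sum defining $T$ produces few carries. If it produces none, we get

\begin{cor}\label{cor:nocarry}
Suppose in addition that $r\leq k$, that $p^{a_j}>k$ for all $j$, and that no value occurs more than $p-1$ times among the $a_j$. Then
$$
v_p(m_k(g))\leq t(g-k)+v_p\bigl((k-r)!\bigr).
$$
\end{cor}

\begin{proof}
The hypotheses give $s_p(T)=s_p(k-r)+r$. Now apply Corollary \ref{cor:digits} and \eqref{eq:legendre}.
\end{proof}

\section{Bounds for $m_k(g)$}\label{sec:bounds}

Corollary \ref{cor:nocarry} replaces $k!$ by $(k-r)!$ at the price of a factor $p^{t(g-k)}$. At level $p$ the number $r$ is of order at most $\sqrt{pg}$. Raising the level increases the price, but it allows more distinct exponents $a_j$. For a fixed prime $p$ and cycles of fixed dimension we take $t$ proportional to $g$. Then $r$ is proportional to $g$ as well, and the gain exceeds the price.

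\begin{theorem}\label{thm:main}
Let $1\leq k\leq g-1$ and $c=g-k$. For every prime $p$,
\begin{equation}\label{eq:local}
v_p(m_k(g))\leq\frac{2c}{2c+1}\,v_p(k!)+(c+3)\lfloor\log_pk\rfloor .
\end{equation}
Consequently
$$
m_k(g)\leq 3^{(c+3)k}\,(k!)^{\frac{2c}{2c+1}},
\qquad\text{and in particular}\qquad
N_g\leq 81^{g-1}\bigl((g-1)!\bigr)^{2/3}.
$$
\end{theorem}

\begin{proof}
If $p>k$, both sides of \eqref{eq:local} vanish, since $m_k(g)$ divides $k!$. So let $p\leq k$ and put
$$
e=\lfloor\log_pk\rfloor\geq 1,\qquad x=\frac{k}{p-1},\qquad t=\Bigl\lfloor\frac{x}{c(2c+1)}\Bigr\rfloor .
$$
We claim that
\begin{equation}\label{eq:claim}
v_p(m_k(g))\leq x-ct+e .
\end{equation}
If $2ct\leq e$, this follows from $v_p(m_k(g))\leq v_p(k!)\leq x$.

If $2ct>e$, then $t\geq 1$. Let $a_1,\dots,a_r$ be the list in which each of the integers $e+1,\dots,2ct$ occurs exactly $p-1$ times. Thus $r=(p-1)(2ct-e)$, and $p^{a_j}>k$ for all $j$. Moreover
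$$
r\leq\sum_{j=1}^r\Bigl\lceil\frac{a_j}{t}\Bigr\rceil\leq(p-1)\,t\,(1+2+\dots+2c)=(p-1)\,t\,c(2c+1)\leq k .
$$
So Corollary \ref{cor:nocarry} applies and gives
$$
v_p(m_k(g))\leq ct+\frac{k-r}{p-1}=ct+x-(2ct-e),
$$
which is \eqref{eq:claim}.

By the definition of $t$ we have $ct>\frac{x}{2c+1}-c$. As $k$ has $e+1$ digits in base $p$, formula \eqref{eq:legendre} gives $x\leq v_p(k!)+e+1$. Hence
$$
v_p(m_k(g))\leq\frac{2c}{2c+1}\,x+c+e\leq\frac{2c}{2c+1}\,v_p(k!)+c+2e+1 .
$$
Since $e\geq1$, we have $c+2e+1\leq(c+3)e$, and \eqref{eq:local} follows.

Finally, $\prod_p p^{\lfloor\log_pk\rfloor}=\lcm(1,\dots,k)$, which is less than $3^k$ by a theorem of Hanson \cite{han}. Multiplying the local bounds over all primes yields the remaining assertions.
\end{proof}

The number $N_g$ also controls abelian varieties without a principal polarization. The reduction used for this is well known (compare \cite{gra} and \cite{bgf}).

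\begin{cor}\label{cor:all}
Let $X$ be any complex abelian variety of dimension $g\geq2$. The group of Hodge classes in $H_2(X,\Z)$ modulo the classes of algebraic one-cycles is annihilated by $N_g$. Its exponent is therefore at most $81^{g-1}((g-1)!)^{2/3}$.
\end{cor}

\begin{proof}
Write $X=V/\Gamma$, so that $H_2(X,\Z)=\bigwedge^2\Gamma\subset\bigwedge^2_{\R}V$. Call a bivector positive if it equals $\sum_i u_i\wedge\sqrt{-1}\,u_i$ for some complex basis $u_1,\dots,u_g$ of $V$. The positive bivectors form an open cone in the space of real bivectors of type $(-1,-1)$, and this cone contains the class of an intersection of $g-1$ hyperplane sections. Hence every integral Hodge class is a difference of two positive integral ones.

Let $\gamma$ be positive and integral. It is non-degenerate, so $\gamma=\sum_i c_i\,\alpha_i\wedge\beta_i$ for a suitable basis $\alpha_i,\beta_i$ of $\Gamma$ and positive integers $c_i$. Let $\Gamma'$ be spanned by the $c_i\alpha_i$ and the $\beta_i$. The alternating form inverse to $\gamma$ is unimodular on $\Gamma'$. By positivity it defines a principal polarization on $X'=V/\Gamma'$, whose minimal curve class is Poincar\'e dual to $\gamma$. Thus $N_g\gamma$ is algebraic on $X'$, and we push it forward by the isogeny $X'\to X$.
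\end{proof}

Theorem \ref{thm:main} is useful when $c$ is very small compared with $g$. At level $2$ one still improves on complete intersections for $c$ up to about $\sqrt{2g}$.

\begin{prop}\label{prop:range}
If $1\leq g-k\leq\sqrt{2k}-2\log_2k-3$, then $m_k(g)$ divides $k!/2$.
\end{prop}

\begin{proof}
Put $c=g-k$, $e=\lfloor\log_2k\rfloor$ and $b=\lfloor\sqrt{2k}\rfloor-1$. The number $r=b-e$ satisfies
$$
r>\sqrt{2k}-2-\log_2k\geq c+\log_2k+1 .
$$
The integers $e+1,\dots,b$ have sum at most $b(b+1)/2\leq k$. So we may use them as the $a_j$ in Corollary \ref{cor:nocarry}, with $p=2$ and $t=1$. This gives
$$
v_2(m_k(g))\leq c+v_2((k-r)!)\leq c+v_2(k!)-v_2(r!).
$$
Since $r\leq k$, we have $v_2(r!)=r-s_2(r)\geq r-\log_2k-1>c$.
\end{proof}

\section{Examples}\label{sec:ex}

Throughout this section $k=g-1$.

\subsection{Abelian sevenfolds}
By \cite{egs2} the number $N_7$ is divisible by $6$, and it divides $6!=720$.

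\begin{prop}\label{prop:seven}
The number $N_7$ divides $120$. Equivalently, $\theta^6/6$ is algebraic on every principally polarized abelian sevenfold. In particular $v_3(N_7)=1$.
\end{prop}

\begin{proof}
Take first the splitting of level $2$ with
$$
(d_i)=(2,2,2,2,2,1,1),\qquad I_1=\{1\},\quad I_2=\{2\},\quad I_3=\{3,\dots,7\}.
$$
Then $(\delta_j)=(2,2,8)$ and $D=9$. By Theorem \ref{thm:class}, $N_7$ divides
$$
2\cdot\frac{15!}{2!\,2!\,8!}=2^3\cdot 2027025 .
$$
Next take the splitting of level $3$ with
$$
(d_i)=(3,3,3,3,3,3,1),\qquad I_1=\{1\},\quad I_2=\{2\},\quad I_3=\{3,4\},\quad I_4=\{5,6,7\}.
$$
Then $(\delta_j)=(3,3,9,9)$ and $D=20$, so $N_7$ divides
$$
3\cdot\frac{26!}{3!\,3!\,9!\,9!}.
$$
This number has $3$-adic valuation $1+10-(1+1+4+4)=1$. As $720=2^4\cdot3^2\cdot5$, we conclude that $N_7$ divides $2^3\cdot3\cdot5$.
\end{proof}

\subsection{Higher dimensions}
The following table lists some choices in Corollary \ref{cor:digits}, together with the resulting bound for $v_p(N_g)$.

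\vskip12pt
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
$g$ & $p$ & $t$ & $(a_j)$ & $T$ & $s_p(T)$ & bound & $v_p((g-1)!)$\\ \hline
$8$ & $2$ & $2$ & $(2,3,4,5)$ & $63$ & $6$ & $3$ & $4$\\
$9$ & $2$ & $1$ & $(1,3,4)$ & $31$ & $5$ & $4$ & $7$\\
$10$ & $2$ & $1$ & $(3,4)$ & $31$ & $5$ & $5$ & $7$\\
$10$ & $3$ & $1$ & $(2,2,3,3)$ & $77$ & $7$ & $2$ & $4$
\end{tabular}
\end{center}
\vskip12pt

\noindent
Hence
\begin{equation}\label{eq:table}
N_8\mid 2520,\qquad N_9\mid 5040,\qquad N_{10}\mid 10080 .
\end{equation}

\begin{prop}\label{prop:strict}
For every $g\geq3$ the number $N_g$ is a proper divisor of $(g-1)!$.
\end{prop}

\begin{proof}
For $g\leq10$ this follows from \eqref{eq:known}, Proposition \ref{prop:seven} and \eqref{eq:table}. Let $g\geq11$ and put $b=\lfloor\log_2k\rfloor+1$. Then $2b+3\leq g$. Indeed, $b=4$ for $10\leq k\leq15$, and $2\log_2k+5\leq k+1$ for $k\geq16$. So Corollary \ref{cor:digits} applies with $p=2$, $t=1$ and $(a_j)=(1,1,b,b+1)$. Here $T=k+2^b+2^{b+1}$ and $k<2^b$, whence $s_2(T)=s_2(k)+2$. Therefore
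$$
v_2(N_g)\leq 1+k-s_2(k)-2=v_2(k!)-1 .
$$
\end{proof}

\subsection{An exact valuation}
For some primes the Segre cycles meet the known lower bound. Note that $p^2$ divides $(g-1)!$ as soon as $g>2p$.

\begin{prop}\label{prop:exact}
Let $p$ be a prime with $2p\leq g\leq 3p-2$. Then $v_p(N_g)=1$.
\end{prop}

\begin{proof}
By \cite{es}, Theorem 1.1, every prime $p\leq g/2$ divides $N_g$. For the upper bound put $u=k-2p+2$, so that $1\leq u\leq p-1$. Let the list $(a_j)$ consist of $p-1$ entries equal to $1$ and $u$ entries equal to $2$. Then $r=k-p+1$ and
$$
\sum_j a_j=2k-3p+3\leq k .
$$
So Corollary \ref{cor:digits} applies with $t=1$. We have
$$
T=(p-1)+(p-1)p+up^2,
$$
and thus $s_p(T)=2p-2+u=k$. This gives $v_p(N_g)\leq1$.
\end{proof}

\end{document}
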